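# A short proof of Némethi's formula for negative surgeries on algebraic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Némethi's formula for $HF^+(-S^3_{-p/q}(K))$, where $K$ is an algebraic knot, over $\mathbb Z$ and with its absolute grading and spin$^c$ labelling. We split the plumbing lattice orthogonally and slice it along the surgery vertex. The even values of Némethi's function $\tau_a$ are the minima on the slices, and the odd values are the heights of the lowest edges between consecutive slices. The computation reduces to one blow-up of a plane curve and one step of a continued fraction.

## 1. The theorem and its proofs

Let $K\subset S^3$ be the link of a singular irreducible plane curve germ $C$. Let $\Gamma\subset\mathbb Z_{\ge0}$ be its semigroup, and let $\delta$ be the number of *gaps*, that is, of elements of $\mathbb Z_{\ge0}\setminus\Gamma$. Write the Alexander polynomial as
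$$\Delta(t)=1+\delta(t-1)+(t-1)^2\sum_{i\ge0}\alpha_it^i .$$
The classical identity $\Delta(t)=(1-t)\sum_{\gamma\in\Gamma}t^\gamma$ [GDC] says that $\alpha_i$ is the number of gaps greater than $i$. Every gap $g$ is less than $2\delta$, because each pair $\{j,g-j\}$ with $0\le j\le g$ contains a gap.

Let $p,q>0$ be coprime, let $qq'\equiv1\pmod p$, and put $M=S^3_{-p/q}(K)$. The spin$^c$ structures $\sigma_0,\dots,\sigma_{p-1}$ of $M$ are labelled as in [N04]; see §2. With the Dedekind sum $\mathbf s(q,p)=\sum_{j=1}^{p-1}(\frac jp-\frac12)(\{\frac{jq}p\}-\frac12)$, define
$$\rho(p,q,a)=3\,\mathbf s(q,p)+2\sum_{j=1}^a\Big\{\frac{jq'}p\Big\}-\frac{(2a+1)(p-1)}{2p}\qquad(a\ge0).$$

**Theorem 1** (Némethi [N04, Theorem 4.3]). *For $0\le a<p$ put*
$$t_a=\Big\lfloor\frac{(2\delta-1)q-a-1}{p}\Big\rfloor,\qquad r_a=\rho(p,q,a)+\delta\Big(1-\frac{q+1}p\Big)+\frac{\delta^2q}p-\frac{2\delta a}p .$$
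*Define $\tau_a:\{0,\dots,2t_a+2\}\to\mathbb Z$ by*
$$\tau_a(2t)=t(1-\delta)+\sum_{j=0}^{t-1}\Big\lfloor\frac{jp+a}q\Big\rfloor,\qquad \tau_a(2t+1)=\tau_a(2t+2)+\alpha_{\lfloor (tp+a)/q\rfloor},$$
*and let $R(\tau_a)$ be its graded root. Then $HF^+_{\rm odd}(-M,\sigma_a)=0$, and*
$$HF^+_{\rm even}(-M,\sigma_a)\cong\mathbb H(R(\tau_a))[r_a],\qquad d(-M,\sigma_a)=2\min\tau_a+r_a .$$

### Previous proofs

Némethi starts from the general identification of $HF^+$ with a lattice invariant for almost rational plumbings (Theorem A below). The work of [N04] is to compute that invariant. It uses the reduction theorem [N05, Theorem 9.3], minimal representatives of spin$^c$ structures, Laufer's computation sequences, sandwiched singularities, A'Campo's formula, and the lens space calculations of [N05, §10]. Némethi and Román [NR] extended the reduction method to integer surgeries on sums of algebraic knots.

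A second route goes through knot Floer homology. Algebraic knots are L-space knots [He], so their knot Floer complexes are determined by $\Delta$ [OS05]. One then evaluates the rational surgery mapping cone [OS11], as Ni and Wu [NW] and Gainullin [Ga] do over a field. This route applies to all L-space knots. To reach Theorem 1 from it, one must still work over $\mathbb Z$, reverse orientation, match the spin$^c$ labels, and evaluate the correction terms of lens spaces.

### What is new

The new contribution is a direct, elementary computation of the graded root and its grading. Our only Floer-theoretic input is Theorem A, which is also the starting point of [N04] and says nothing about knots or semigroups. We use none of the other tools in the two routes above, and no lemma of [N04]. Apart from the standard descriptions of $\Delta$ and of the plumbing, we need only Weierstrass division and Dedekind reciprocity.

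The saving comes from the choice of vertex. Némethi reduces along the $(-1)$-curve of the resolution, constructs a long sequence of minimal cycles, and then compresses the resulting function to $\tau_a$. Slicing along the adjacent surgery vertex gives $\tau_a$ directly, and no minimal cycle has to be found.

Several of the ideas have precedents.

* Slicing along a surgery vertex underlies the lattice surgery formula of [OSS, §5] and its version for graded roots [AJP, Proposition 4.8].
* Lemma 3(b) is a form of Bodnár and Némethi's description of the semigroup counting function by the multiplicity sequence [BN]. We prove it by the dimension count behind the Hoskin–Deligne formula.
* The recursion in Lemma 5 is a version of the Ozsváth–Szabó recursion for lens spaces [OS03a].

We prove everything we need from these sources.

## 2. Background

### Graded roots

Let $\chi$ be an integer-valued function on the vertices of a graph. Its *root* $R(\chi)$ has one vertex of grade $h$ for each component of the subgraph spanned by $\{\chi\le h\}$. That vertex is joined to the component of $\{\chi\le h+1\}$ containing it. We regard intervals of $\mathbb Z$ as path graphs, which defines $R(\tau_a)$.

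Let $\mathcal T^+=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$, with $\deg U=-2$. The module $\mathbb H(R)$ consists of the functions $\phi$ from the vertices of $R$ to $\mathcal T^+$ such that $U\phi(v)=\phi(w)$ whenever $w$ is the vertex immediately above $v$. A value of degree $i$ at a vertex of grade $h$ is given degree $i+2h$. The infinite tower in $\mathbb H(R)$ starts in degree twice the least grade of $R$ [N05, §3]. The symbol $[r]$ raises degrees by $r$.

### Plumbings

Let $G$ be a negative definite plumbing tree of spheres, with boundary $Y$. Its intersection lattice $L$ has the vertices of $G$ as a basis. Make $L$ a graph by joining $\ell$ to $\ell+v$ for each vertex $v$ of $G$.

A vector $\xi\in L\otimes\mathbb Q$ is *characteristic* if $\xi\cdot\ell+\ell^2\in2\mathbb Z$ for all $\ell\in L$. Its class modulo $2L$ is a spin$^c$ structure $[\xi]$ on $Y$. Put
$$\chi_\xi(\ell)=-\tfrac12(\ell^2+\xi\cdot\ell).$$
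The *canonical* vector is defined by $\xi\cdot v=-v^2-2$ for all vertices $v$. Its function is
$$\chi_{\rm can}\Big(\sum_v\ell_vv\Big)=\sum_v\Big(-v^2\binom{\ell_v}2+\ell_v\Big)-\sum_{\text{edges }vw}\ell_v\ell_w. \tag{1}$$
The tree is *rational* if $\chi_{\rm can}(\ell)\ge1$ for every nonzero $\ell$ with all $\ell_v\ge0$. It is *almost rational* if it becomes rational when the weight of one vertex is lowered.

**Theorem A** ([N05, Theorems 4.8 and 8.3], extending [OS03b]). *If $G$ is almost rational, with $|G|$ vertices, then $HF^+_{\rm odd}(-Y,[\xi])=0$ and*
$$HF^+_{\rm even}(-Y,[\xi])\cong\mathbb H(R(\chi_\xi))\big[-\tfrac14(\xi^2+|G|)\big].$$

Any representative $\xi$ may be used, since $(\xi+2\ell)^2=\xi^2-8\chi_\xi(\ell)$.

### The plumbing of $M$

Let the minimal good embedded resolution of $C$ consist of $n$ blow-ups, at points where the successive strict transforms have multiplicities $m_1,\dots,m_n$. On the final surface, let $E_i$ and $e_i$ be the strict and total transforms of the $i$-th exceptional curve. The $e_i$ are orthogonal, $e_i^2=-1$, and
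$$E_i=e_i-\sum_{j\in S_i}e_j,\qquad S_i\subset\{i+1,\dots,n\}. \tag{2}$$
Here $S_i$ indexes the later centres lying on the $i$-th curve.

The total transform of $C$ is its strict transform plus $Z=\sum m_ie_i$, and it has intersection number zero with each $E_i$. The strict transform meets only $E_n$, once and transversally. Hence
$$Z\cdot E_n=-1,\qquad Z\cdot E_i=0\quad(i<n). \tag{3}$$

Expand $p/q=[k_1,\dots,k_s]=k_1-1/[k_2,\dots,k_s]$, with $k_1\ge1$ and $k_j\ge2$ for $j\ge2$. From now on, $G$ is the dual graph of the $E_i$ with a chain $b_1,\dots,b_s$ attached to $E_n$ at $b_1$. The new weights are
$$b_1^2=-k_1-\sum m_i^2,\qquad b_j^2=-k_j\quad(j\ge2).$$
This is the usual plumbing for $M$. Indeed, blowing down $E_n,\dots,E_1$ leaves $K$ with framing $-k_1$ followed by a chain of unknots, and slam-dunks turn this into $-p/q$ surgery on $K$.

The structure $\sigma_a$ of [N04] is $[\xi]$, where
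$$\xi\cdot v=-v^2-2\quad(v\ne b_s),\qquad \xi\cdot b_s=-b_s^2-2-2a. \tag{4}$$

## 3. Slicing

Call an integer-valued function on a graph *unimodal* if it is bounded below and each of its nonempty sublevel sets is connected. If $f$ and $g$ are unimodal, so is $f(x)+g(y)$ on the Cartesian product of the graphs. To see this, move $x$ to a fixed minimum point of $f$ without exceeding the initial value, and then do the same for $y$.

Suppose the vertices of a graph are partitioned into *slices* $X_t$, $t\in\mathbb Z$, and that two distinct slices are joined by an edge exactly when they are consecutive. Let $\chi$ be bounded below and unimodal on each slice. The *height* of an edge is the larger value of $\chi$ at its ends. Define $T:\mathbb Z\to\mathbb Z$ by
$$T(2t)=\min_{X_t}\chi,\qquad T(2t+1)=\text{the least height of an edge from $X_t$ to $X_{t+1}$}.$$
Note that $T(2t+1)\ge\max\{T(2t),T(2t+2)\}$.

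**Lemma 2.**

(a) *$R(\chi)\cong R(T)$.*

(b) *Suppose that $T(2t)$ is convex in $t$, and that any two consecutive slices have adjacent minimum points. Then $\chi$ is unimodal.*

*Proof.* The set $\{\chi\le h\}$ meets $X_t$ exactly when $T(2t)\le h$, and the intersection is then connected. The pieces in $X_t$ and $X_{t+1}$ are joined by an edge exactly when $T(2t+1)\le h$. So the components of $\{\chi\le h\}$ correspond to those of $\{T\le h\}$, compatibly with increasing $h$. This proves (a).

In (b) we have $T(2t+1)=\max\{T(2t),T(2t+2)\}$. By convexity, each set $\{T\le h\}$ is an interval. ∎

## 4. The blow-up lattice

Write $c=\sum c_ie_i$, and join $c$ to $c+E_i$ for each $i$. Put
$$A(c)=\sum_{i=1}^n\frac{c_i(c_i+1)}2,\qquad H(N)=\#\{\gamma\in\Gamma:\gamma<N\}\quad(N\in\mathbb Z).$$

**Lemma 3.**

(a) *$A$ is unimodal, with minimum $0$.*

(b) *For every $N\in\mathbb Z$,*
$$\min_{c\in\mathbb Z^n}\Big(A(c)+\max\Big\{0,\;N-\sum m_ic_i\Big\}\Big)=H(N).$$

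*Proof.* (a) We use induction on $n$, for any system of vectors of the form (2). The case $n=0$ is trivial. The slice $c_1=t$ is unimodal by induction, and its minimum $t(t+1)/2$ is convex in $t$. Coordinates equal to $0$ or $-1$ contribute nothing to $A$. So $te_1$ and $te_1+E_1$ are adjacent minimum points of consecutive slices, and Lemma 2(b) applies.

(b) A smooth branch has counting function $\max\{0,N\}$. It therefore suffices to prove the following identity and iterate it $n$ times. If a branch has multiplicity $m$ and counting function $H$, and its blow-up has counting function $H'$, then
$$H(N)=\min_{c\in\mathbb Z}\Big(\frac{c(c+1)}2+H'(N-cm)\Big). \tag{5}$$
Since $H'$ is nondecreasing, we need only consider $c\ge0$.

Choose coordinates in which the branch is tangent to $y=0$. The blow-up is the inclusion $\mathcal O=\mathbb C\{x,y\}\subset\mathcal O'=\mathbb C\{x,z\}$ given by $y=xz$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O$. Let $I_N\subset\mathcal O$ and $I'_N\subset\mathcal O'$ be the ideals of germs vanishing to order at least $N$ on the normalization of the branch. Taking leading coefficients shows that their codimensions are $H(N)$ and $H'(N)$.

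The function $x$ has order $m$ on the branch. So the linear map
$$\psi:\mathfrak m^c\longrightarrow\mathcal O'/I'_{N-cm},\qquad g\longmapsto g/x^c,$$
has kernel $\mathfrak m^c\cap I_N$. Hence
$$H(N)\le\dim\mathcal O/(\mathfrak m^c\cap I_N)\le\frac{c(c+1)}2+H'(N-cm).$$

Now take the largest $c$ with $I_N\subset\mathfrak m^c$, which exists since $I_N\neq0$. The first inequality becomes an equality. For the second, we show that $\psi$ is onto.

Choose $h\in I_N\setminus\mathfrak m^{c+1}$. Then $h'=h/x^c$ lies in $I'_{N-cm}$, and $h'(0,z)$ is a nonzero polynomial of degree at most $c$. By Weierstrass division, every element of $\mathcal O'$ is congruent modulo $h'$ to a sum $\sum_{0\le j<c}\varphi_j(x)z^j$. The class of this sum is $\psi\big(\sum\varphi_j(x)x^{c-j}y^j\big)$. ∎

For large $N$ we have $H(N)=N-\delta$, and the minimum in (b) is attained at $c_i=m_i$. This recovers the classical formula
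$$2\delta=\sum m_i(m_i-1). \tag{6}$$

## 5. The chain

In this section $a$ is any nonnegative integer. Define
$$p_{s+2}=0,\qquad p_{s+1}=1,\qquad p_j=k_jp_{j+1}-p_{j+2}.$$
Then $p_1=p$ and $p_2=q$. Write $r=p_3$, so that $p=k_1q-r$.

Let $\Lambda$ be the lattice of a chain $\beta_1,\dots,\beta_s$ with weights $-k_1,\dots,-k_s$. The positive numbers $p_1,\dots,p_s$ are the trailing principal minors of its negated form. So $\Lambda$ is negative definite and has index $p$ in its dual.

Define a characteristic vector $\lambda$ by $\lambda\cdot\beta_j=k_j-2$ for $j<s$ and $\lambda\cdot\beta_s=k_s-2-2a$. For $u=\sum u_j\beta_j$ put
$$\Phi(u)=\chi_\lambda(u)=\sum_{j=1}^s\Big(k_j\binom{u_j}2+u_j\Big)-\sum_{j<s}u_ju_{j+1}+au_s,$$
and for $t\in\mathbb Z$ put
$$F(t)=\min_{u_1=t}\Phi(u),\qquad N_t=1+\Big\lfloor\frac{tp+a}q\Big\rfloor .$$
A hat denotes the corresponding object for the shorter chain $[k_2,\dots,k_s]=q/r$, with the same $a$.

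**Lemma 4.** *For every $t\in\mathbb Z$:*

(a) *$\Phi(t,\cdot)$ is unimodal on $\mathbb Z^{s-1}$;*

(b) *$\Phi(t,\cdot)$ and $\Phi(t+1,\cdot)$ have a common minimum point;*

(c) *$F(t+1)-F(t)=N_t$.*

*Proof.* We use induction on $s$. For $s=1$, parts (a) and (b) are trivial, and $F(t+1)-F(t)=pt+1+a$.

For $s>1$ and $w=(u_2,\dots,u_s)$ we have
$$\Phi(t,w)=k_1\binom t2+t+\hat\Phi(w)-tu_2 .$$
Slice the function $\hat\Phi(w)-tu_2$ by $u_2=v$. By induction, it is unimodal on each slice, and consecutive slices have adjacent minimum points. The slice minima $\hat F(v)-tv$ are convex in $v$, because
$$\hat F(v+1)-\hat F(v)=1+\Big\lfloor\frac{vq+a}r\Big\rfloor .$$
Lemma 2(b) gives (a).

Now take $v=-\lfloor(a-tr)/q\rfloor$, so that $(v-1)q+a<tr\le vq+a$. Then
$$\hat F(v)-\hat F(v-1)\le t,\qquad \hat F(v+1)-\hat F(v)\ge t+1 .$$
By convexity, this $v$ minimizes both $\hat F(v)-tv$ and $\hat F(v)-(t+1)v$. Any minimum point of $\hat\Phi$ on the slice $u_2=v$ therefore proves (b). Evaluating at that point gives
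$$F(t+1)-F(t)=k_1t+1-v=1+\Big\lfloor\frac{t(k_1q-r)+a}q\Big\rfloor=N_t. \qquad ∎$$

For the absolute grading we use the vector $\omega=\sum_{j=1}^s p_{j+1}\beta_j$. The recursion for the $p_j$ gives
$$\omega\cdot\beta_1=-p,\qquad \omega\cdot\beta_j=0\ \ (j\ge2),\qquad \omega^2=-pq,\qquad \lambda\cdot\omega=p-q-1-2a. \tag{7}$$
For the last identity, note that $\sum(k_j-2)p_{j+1}=\sum(p_j-2p_{j+1}+p_{j+2})$ telescopes.

**Lemma 5.** *If $0\le a<p$, then $2F(0)-\frac14(\lambda^2+s)=\rho(p,q,a)$.*

*Proof.* For any $a\ge0$ put
$$D(p,q,a)=\min_{u\in\Lambda}\Big(-\frac{(\lambda+2u)^2+s}4\Big)=2\min\Phi-\frac{\lambda^2+s}4 .$$
If $a<p$, then $N_t\le0$ for $t<0$ and $N_t>0$ for $t\ge0$, so $\min\Phi=F(0)$. It therefore suffices to show that $D=\rho$ for all $a\ge 0$. We use induction on $s$, starting from the empty chain $(p,q)=(1,0)$, where both sides vanish.

Both sides have period $p$ in $a$. For $D$, this holds because adding $p$ to $a$ changes $\lambda$ by an element of $2\Lambda$. For $\rho$, it holds because the sum of $2\{jq'/p\}$ over a period is $p-1$. So assume $a<p$.

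The minimum is then attained with $u_1=0$. For such $u$, the projection of $\lambda+2u$ to $\omega^\perp$ is $\hat\lambda+2u$. Its projection to $\omega$ has square $(\lambda\cdot\omega)^2/\omega^2$. By (7),
$$D(p,q,a)-D(q,r,a)=\frac{(2a+1+q-p)^2}{4pq}-\frac14. \tag{8}$$

It remains to check that $\rho$ satisfies the same recursion. Since $r\equiv-p\pmod q$, Dedekind reciprocity [RG] gives
$$\mathbf s(q,p)-\mathbf s(r,q)=\mathbf s(q,p)+\mathbf s(p,q)=\frac{p^2+q^2+1}{12pq}-\frac14 .$$
The integer $r'=(qq'-1)/p$ is inverse to $r$ modulo $q$, and $q'/p=r'/q+1/(pq)$. For $0\le j<p$ we have $j/(pq)<1/q$, and hence $\{jq'/p\}=\{jr'/q\}+j/(pq)$. Therefore
$$\rho(p,q,a)-\rho(q,r,a)=\frac{p^2+q^2+1}{4pq}-\frac34+\frac{a(a+1)}{pq}+\frac{(2a+1)(q-p)}{2pq},$$
which is the right side of (8). ∎

## 6. Proof of Theorem 1

Fix $0\le a<p$, and let $\xi$ be given by (4).

**Step 1: splitting the lattice.** Put $\beta_1=b_1+Z$ and $\beta_j=b_j$ for $j\ge2$. By (3), every $\beta_j$ is orthogonal to every $E_i$, and $\beta_1^2=b_1^2-Z^2=-k_1$. So there is an orthogonal splitting
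$$L=\langle e_1,\dots,e_n\rangle\oplus\Lambda .$$
In particular, $G$ is negative definite.

By (2), $(\sum_j e_j)\cdot E_i=|S_i|-1=-E_i^2-2$. So the first component of $\xi$ is $\sum e_j$. By (6),
$$\xi\cdot\beta_1=\xi\cdot b_1-\sum m_i=\lambda\cdot\beta_1+2\delta,$$
while $\xi\cdot\beta_j=\lambda\cdot\beta_j$ for $j\ge2$. With (7), this gives
$$\xi=\sum e_i+\lambda-\frac{2\delta}p\,\omega,\qquad \chi_\xi(c+u)=A(c)+\Phi(u)-\delta u_1 .$$

Put $\chi=\chi_\xi-F(0)$. When $\chi_\xi$ is replaced by $\chi$, the grading shift in Theorem A becomes
$$2F(0)-\frac{\xi^2+n+s}4=\rho(p,q,a)+\frac{\delta(p-q-1-2a)}p+\frac{\delta^2q}p=r_a, \tag{9}$$
by (7) and Lemma 5.

**Step 2: $G$ is almost rational.** Let $\ell\neq0$ have nonnegative coefficients in the vertex basis, and let $\varepsilon$ be its coefficient at $E_n$. By (1), lowering the weight of $E_n$ by $W$ adds $W\binom\varepsilon2$ to $\chi_{\rm can}(\ell)$. Since $\chi_{\rm can}$ is bounded below, one large $W$ makes the result positive for all $\ell$ with $\varepsilon\ge2$.

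Suppose $\varepsilon\le1$. Write $\ell=c+\sum y_jb_j$, with $c$ in the span of the $E_i$, and put $y_{s+1}=0$. Since every $b_j^2\le-2$, formula (1) gives
$$\chi_{\rm can}(\ell)\ge A(c)+B-\varepsilon y_1,\qquad B=\tfrac12\Big(y_1^2+\sum_{j=1}^s(y_j-y_{j+1})^2\Big).$$
The inequality $i^2\ge i$ for integers gives $B\ge y_1$. If $c\ne0$, then by (2) its first nonzero $E_i$-coefficient equals $c_i$. This coefficient is positive, so $A(c)\ge1$. If $c=0$, then $\varepsilon=0$ and $B>0$. In both cases $\chi_{\rm can}(\ell)\ge1$.

**Step 3: the root.** Slice $L$ by $u_1=t$. A step $E_i$ changes only $c$, and a step $b_j$ with $j\ge2$ changes only $u_j$. So $\chi$ is unimodal on each slice, by Lemmas 3(a) and 4(a). Lemma 2(a) gives $R(\chi)\cong R(T)$, where $T(2t)=F(t)-F(0)-\delta t$. By Lemma 4(c),
$$T(0)=0,\qquad T(2t+2)-T(2t)=N_t-\delta. \tag{10}$$

The edges between slices are the steps $b_1=\beta_1-Z$. They join $(c,t,w)$ to $(c-Z,t+1,w)$. For fixed $c$, Lemma 4(b) provides a single $w$ that minimizes $\chi$ at both ends. By (6),
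$$A(c-Z)=A(c)-\sum m_ic_i+\delta .$$
So for this $w$ the values of $\chi$ at the two ends are
$$T(2t)+A(c)\qquad\text{and}\qquad T(2t)+A(c)+N_t-\sum m_ic_i .$$
Minimizing the larger value over $c$, Lemma 3(b) gives
$$T(2t+1)=T(2t)+H(N_t). \tag{11}$$

**Step 4: discarding the ends.** For $t<0$ we have $N_t\le0$, so $T(2t)=T(2t+1)\ge T(2t+2)$. Thus $T$ is nonincreasing on $(-\infty,0]$.

For $t\ge0$ we have $N_t\ge1$, and $N_t-H(N_t)$ counts the gaps below $N_t$. Hence (10) and (11) give
$$T(2t+1)-T(2t+2)=\#\{\text{gaps}\ge N_t\}=\alpha_{\lfloor(tp+a)/q\rfloor}. \tag{12}$$
Note that $t_a\ge-1$. If $t>t_a$, then $tp+a\ge(2\delta-1)q$, so $N_t\ge2\delta$ and (12) vanishes. Thus $T$ is nondecreasing on $[2t_a+2,\infty)$.

It follows that every component of a sublevel set of $T$ meets $[0,2t_a+2]$ in a nonempty interval. So restricting $T$ to $[0,2t_a+2]$ does not change its root. By (10) and (12), this restriction is $\tau_a$. Therefore $R(\chi)\cong R(\tau_a)$.

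Theorem A applies by Step 2. Together with (9), it gives
$$HF^+_{\rm odd}(-M,\sigma_a)=0,\qquad HF^+_{\rm even}(-M,\sigma_a)\cong\mathbb H(R(\tau_a))[r_a].$$
The tower of this module starts in degree $2\min\tau_a+r_a$, which is therefore $d(-M,\sigma_a)$. ∎
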